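\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,array,enumitem}
\usepackage[letterpaper,margin=1.04in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\sphere}{\mathbb S^{n-1}}
\newcommand{\smin}{s_{\min}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\LCD}{\operatorname{LCD}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\one}[1]{\mathbf 1_{\{#1\}}}
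\newcommand{\step}[2][.]{\par\smallskip\noindent\emph{#2#1}\enspace}
\setlist[enumerate]{itemsep=1pt,topsep=3pt,parsep=0pt}
\title{A short proof of the Spielman--Teng conjecture for sign matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
He and Cheng, and independently Gong, recently proved the conjecture of Spielman and Teng that an \(n\times n\) matrix \(A\) of independent random signs satisfies
\[
 \PP\bigl(\smin(A)\le tn^{-1/2}\bigr)\le t+e^{-cn}\qquad(t\ge0).
\]
We give a shorter proof, which also recovers the factor \(1-1/(2n)\) at small thresholds. We show that one cubic polynomial approximates the distribution function at exponentially small and polynomially small thresholds alike. Its linear coefficient is bounded by the surface integral of He and Cheng. Its cubic coefficient is read off from the universality theorem of Tao and Vu. The approximation rests on a single Fourier estimate, which we derive from Hankel's contour integral.
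\end{abstract}
\maketitle

\section{Introduction}
\subsection{The result}
A \emph{sign matrix} has independent entries, each equal to \(\pm1\) with probability \(1/2\). For an \(n\times n\) sign matrix \(A\), put \(S=\sqrt n\,\smin(A)\) and \(F_n(t)=\PP(S\le t)\). With Gaussian entries in place of signs, this probability is at most \(t\) \cite{edel}. Spielman and Teng \cite[Conjecture~2]{st} conjectured that signs obey the same bound up to an exponentially small term. This was proved by He and Cheng \cite{hc} and by Gong \cite{gong}. Our purpose is to give a shorter proof.

\begin{theorem}\label{th:main}
For some absolute \(c>0\), the bound \(F_n(t)\le t+e^{-cn}\) holds for every \(n\ge1\) and every \(t\ge0\).
\end{theorem}

The argument also gives the following refinement, which contains \cite[Theorem~1.2]{hc}.

\begin{theorem}\label{th:sharper}
For some absolute \(c,\theta>0\) and all sufficiently large \(n\),
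\[
 F_n(t)\le t\Bigl(1-\frac1{2n}-\frac{t^2}4+n^{-1.1}\Bigr)\qquad(e^{-cn}\le t\le n^{-\theta}).
\]
\end{theorem}

\subsection{Previous work}
Rudelson and Vershynin \cite{rvsmall} proved the bound \(Ct+e^{-cn}\). The universality theorem of Tao and Vu \cite{tv} settles the range \(t\ge n^{-c}\). Sah, Sahasrabudhe and Sawhney \cite{sss} reached \((1+o(1))t+e^{-cn}\) by exposing the last row and rescaling to a threshold at which universality applies.

The two proofs of the conjecture are closely related. Each bounds the slope of \(F_n\) at a reference scale and transfers the bound to exponentially small thresholds. Each then uses a second argument at polynomial thresholds, where a second-order term must be shown to be negative. Gong's paper goes on to improve \(e^{-cn}\) to \((1/2+o(1))^n\), which we do not attempt.

We borrow several ideas from these papers. Weighting the last row by the least left singular vector, and the Fourier formula \eqref{eq:fourier} that results, appear in both. The band-limited noise is from \cite{hc}. Section~\ref{sec:area} is the surface integral argument of \cite{hc}, with their spherical ensemble replaced by the determinant inequality and the three-factor computation of \cite{gong}. All of this is proved below.

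The new part is the passage between scales. Proposition~\ref{pr:exp} replaces both transfer arguments, Lemma~\ref{le:decay} covers all the frequencies that need a decay estimate, and the sign of the second-order term follows in a few lines in Section~\ref{sec:cubic}.

\subsection{Why one expansion is enough}
We show that there are numbers \(\kappa_n,\lambda_n\) with
\begin{equation}\label{eq:outline}
 F_n(t)/t=\kappa_n-\lambda_nt^2+\Ot(n^{-6/5}+t^{9/4})\qquad(e^{-cn}\le t\le1),
\end{equation}
where \(\Ot\) hides powers of \(\log n\). The theorems follow once \(\kappa_n\le1-1/(2n)+o(1/n)\) and \(\lambda_n\to1/3\).

\step[?]{How are the coefficients found}
Neither is computed from its definition. The slope \(\kappa_n\) is close to a Gaussian average of \(S\) at the scale \(n^{-3}\), which is bounded by an integral over the sphere. For \(\lambda_n\) we use that \eqref{eq:outline} is two-sided. At \(t=n^{-\theta}\), universality gives \(F_n(t)/t=1-t^2/3+O(t^3)\), and this forces \(\lambda_n\to1/3\).

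\step[?]{Why does one Fourier estimate cover every threshold}
Let \(\ell\) be the coordinate of the last row normal to the other rows. We need \(\E[e^{i\xi\ell}\cos(b\sqrt Q)/\sqrt Q]\) to be small, where \(Q\) is a quadratic function of the same row. Hankel's integral writes the weight exactly as a superposition of functions \(e^{-\alpha Q}\), and each of these is a Gaussian average of characters. We put the arithmetic bound for characters in a form, \eqref{eq:lattice}, that can be integrated against Gaussians. No singular direction has to be discarded or smoothed.

\subsection{A guide to the proof}
The proof has three parts.

\smallskip
\begingroup\renewcommand{\arraystretch}{1.3}
\noindent\begin{tabular}{@{}p{.27\linewidth}@{\hspace{.03\linewidth}}>{\raggedright\arraybackslash}p{.68\linewidth}@{}}
\hline
\textbf{Part} & \textbf{Content}\\\hline
Gaussian average & Lemmas~\ref{le:area}--\ref{le:angle} give Proposition~\ref{pr:area}.\\
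Expansion \eqref{eq:outline} & Lemmas~\ref{le:gauss} and \ref{le:decay} give Proposition~\ref{pr:exp}.\\
The two coefficients & Corollary~\ref{co:slope} bounds \(\kappa_n\), and Section~\ref{sec:cubic} identifies \(\lambda_n\).\\\hline
\end{tabular}
\endgroup

\medskip\noindent\textbf{External inputs.}
From random matrix theory we quote the estimates \eqref{eq:RV} and (R1)--(R3) of Rudelson and Vershynin and the theorem \eqref{eq:TV} of Tao and Vu. Both earlier proofs use these as well. The remaining inputs are classical and are stated where they occur.

\subsection{Notation}
Singular values \(s_1\le s_2\le\cdots\) are listed in increasing order, and \(|x|\) is the Euclidean norm. Constants \(c,C>0\) are absolute and may vary, while \(c_0\) is fixed by Lemma~\ref{le:lattice}. Both \(f\lesssim h\) and \(f=\Ot(h)\) mean \(|f|\le C(\log n)^Ch\). The letters \(g,g_j\) denote independent standard Gaussians, and \(\omega\) is the uniform probability on \(\sphere\). We set \(k=\lceil\log^2n\rceil\) and assume until the last paragraph of the paper that \(n\) is large.

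\section{Preliminaries}
\subsection{The last row}
Let \(B\) consist of the first \(n-1\) rows of \(A\), let \(X^\top\) be the last row, and write \(\E_X\) for expectation given \(B\). Put \(a_j=\sqrt n\,s_j(B)\), with right singular vectors \(u_j\). When \(a_1>0\), take a unit vector \(v\in\ker B\) and set \(\ell=\langle v,X\rangle\) and \(y_j=\langle u_j,X\rangle\). For real or imaginary \(s\) with \(s^2<a_1^2\), define positive numbers \(W_s,V_s\) by
\[
 W_s^2=\frac1n+\sum_j\frac{y_j^2}{a_j^2-s^2},\qquad
 V_s^2=\frac{d(s^2W_s^2)}{d(s^2)}=\frac1n+\sum_j\frac{a_j^2y_j^2}{(a_j^2-s^2)^2}.
\]
For \(0\le s<a_1\), differentiation in \(s\) gives
\begin{equation}\label{eq:jac}
 (sW_s)'=V_s^2/W_s\ge W_0,\qquad 0\le(\log V_s^2)'\le\frac{4s}{a_1^2-s^2}.
\end{equation}
For \(0\le r<a_1\) and \(l\in\R\), let \(\Phi_r(l)=V_s^{-2}\) if \(|l|=sW_s\) with \(s\in[0,r]\), and let \(\Phi_r(l)=0\) if \(|l|>rW_r\). Finally, let \(P\) be the orthogonal projection onto the least eigenspace of \(AA^\top\), and put \(U=nP_{nn}/\tr P\). Both \(U\) and \(\Phi_r\) take values in \([0,n]\).

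\begin{lemma}\label{le:schur}
For \(t>0\) we have \(F_n(t)=\E[U\one{S\le t}]\). If \(a_1>0\), then
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(U\one{S\le t}=\Phi_t(\ell)\) when \(t<a_1\);
\item \(U\one{S\le t}\le2t^2/(\ell^2+t^2W_{it}^2)\) for every \(t>0\).
\end{enumerate}
\end{lemma}
\begin{proof}
The numbers \(P_{jj}/\tr P\) sum to one and are permuted along with the rows, while \(S\) is unchanged. This proves the first identity. For \(s^2<a_1^2\), the upper left block \(BB^\top-s^2/n\) of \(AA^\top-s^2/n\) is positive definite, and its Schur complement is
\[
 |X|^2-\frac{s^2}n-\sum_j\frac{a_j^2y_j^2}{a_j^2-s^2}=\ell^2-s^2W_s^2 .
\]
Hence, for \(0\le s<a_1\), we have \(S>s\) exactly when \(|\ell|>sW_s\). Also, whenever the inverse exists,
\begin{equation}\label{eq:resolvent}
 \bigl\langle e_n,(AA^\top-s^2/n)^{-1}e_n\bigr\rangle=\frac1{\ell^2-s^2W_s^2}.
\end{equation}
If \(S<a_1\), then \(|\ell|=SW_S\), and the least eigenvalue is simple by interlacing. Comparing residues at \(S^2\) in \eqref{eq:resolvent}, in the variable \(s^2\), gives \(U=V_S^{-2}\). This is (a). For (b), note that at \(s=it\) the left side of \eqref{eq:resolvent} is at least \(U/(S^2+t^2)\).
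\end{proof}

\subsection{Singular values}
By \cite[Theorem~1.1]{rvrect}, an \(N\times d\) sign matrix with \(N\ge d\) has \(\smin\le\varepsilon(\sqrt N-\sqrt{d-1})\) with probability at most \((C\varepsilon)^{N-d+1}+e^{-cN}\). Let \(B_j\) consist of the first \(n-j\) rows of \(A\), so that \(B=B_1\). Applied to \(B_j^\top\), the theorem gives, for \(1\le j<n\) and \(x>0\),
\begin{equation}\label{eq:RV}
 \PP\bigl(\sqrt n\,s_1(B_j)\le xj\bigr)\le(Cx)^{j+1}+e^{-cn}.
\end{equation}
In particular \(\PP(a_1\le x)\le Cx^2+e^{-cn}\). We also use the Hanson--Wright inequality \cite{hw} in the following form: a fixed orthogonal projection \(\Pi\) of rank \(r\) satisfies
\begin{equation}\label{eq:HW}
 \PP\bigl(r/2\le|\Pi X|^2\le2r\bigr)\ge1-2e^{-cr}.
\end{equation}
Estimates like the next two are known, by similar arguments; see \cite{wei} and \cite[Section~2.4]{hc}.

\begin{lemma}\label{le:spec}
With probability \(1-O(n^{-20})\), we have \(a_j\ge cj\) for \(k\le j<n\), and \(a_k\le Ck\).
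\end{lemma}
\begin{proof}
By \eqref{eq:RV} there is \(c_1>0\) such that, with probability \(1-O(n^{-20})\), \(\sqrt n\,s_1(B_j)\ge c_1j\) for all \(k\le j<n\). Interlacing gives \(s_j(B_p)\ge s_1(B_{p+j-1})\), and \(p=1\) yields the lower bounds.

Now take \(p=\lceil8/c_1^2\rceil k\) and \(b_j=\sqrt n\,s_j(B_p)\), so that \(b_j\ge c_1\max(p,j)\). Let \(d_j\) be the distance from row \(j\) of \(B_p\) to the span of its other rows. When those rows are linearly independent, their orthogonal complement has dimension \(p+1\). So \eqref{eq:HW} gives \(d_j^2\le2(p+1)\) for all \(j\), outside a further event of probability \(O(n^{-20})\). The diagonal entries of \((B_pB_p^\top)^{-1}\) are the \(d_j^{-2}\). Therefore
\[
 \frac1{4p}\le\frac1n\sum_jd_j^{-2}=\sum_jb_j^{-2}
 \le\frac k{(c_1p)^2}+\int_0^\infty\min\bigl(b_k^{-2},(c_1x)^{-2}\bigr)\,dx
 \le\frac1{8p}+\frac2{c_1b_k}.
\]
Thus \(b_k\le16p/c_1\), and \(a_k\le b_k\) by interlacing.
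\end{proof}

\begin{lemma}\label{le:deloc}
With probability \(1-O(n^{-19})\), every unit vector \(x\) with \(|Ax|\le1/n\) has \(\|x\|_\infty\le C_1n^{-1/2}\log n\), where \(C_1\) is absolute.
\end{lemma}
\begin{proof}
Write \(Ax=x_jX'+A'x'\), where \(X'\) is column \(j\) and \(A'\) consists of the other columns. The transpose of \(A'\) has the law of \(B\). Let \(\Pi\) project onto the left singular vectors of \(A'\) for its \(k\) least singular values. By Lemma~\ref{le:spec} and \eqref{eq:HW}, \(\|\Pi A'\|\le Ck/\sqrt n\) and \(|\Pi X'|^2\ge k/2\) with probability \(1-O(n^{-20})\). Applying \(\Pi\) gives \(|x_j|\sqrt{k/2}\le1/n+Ck/\sqrt n\). Now take a union bound over \(j\).
\end{proof}

\subsection{Arithmetic structure}
The least common denominator of a unit vector \(x\), with parameters \(\gamma,\mu\in(0,1)\), is
\[
 \LCD(x)=\inf\{q>0:\dist(qx,\Z^n)<\min(\gamma q,\mu\sqrt n)\}.
\]
Rudelson and Vershynin partition the sphere into compressible and incompressible vectors. For suitable absolute \(\gamma,\mu,c\) they prove the following \cite[Lemmas~2.6, 3.6 and 4.8 in the arXiv numbering]{rvrect}.
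\begin{enumerate}[label=(R\arabic*)]
\item With probability at least \(1-e^{-cn}\), \(|Bx|\ge c\sqrt n\) for all compressible \(x\).
\item Every incompressible \(x\) has \(\LCD(x)\ge c\sqrt n\).
\item For each \(\Lambda\in[c\sqrt n,e^{cn}]\), with probability at least \(1-2e^{-n}\), \(|Bx|\ge cn/\Lambda\) for all incompressible \(x\) with \(\Lambda\le\LCD(x)<2\Lambda\).
\end{enumerate}
We use these only through one inequality for the entire function \(\varphi(w)=\E\exp(i\sum_jw_jX_j)=\prod_j\cos w_j\).

\begin{lemma}\label{le:lattice}
There are an absolute \(c_0\in(0,1/2)\) and a set \(\Acal\) of blocks \(B\), with \(\PP(B\notin\Acal)\le e^{-c_0n}\), such that the following holds. If \(B\in\Acal\), then \(a_1>0\), and all \(w,w'\in\R^n\) with \(|\langle w,v\rangle|\le e^{c_0n}\) satisfy
\begin{equation}\label{eq:lattice}
 |\varphi(w+iw')|\le\exp\Bigl(-c_0\min(|w|^2,n)+\frac{|Bw|^2}{40n}+|w'|^2\Bigr).
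\end{equation}
\end{lemma}
\begin{proof}
Apply \eqref{eq:RV} and (R1)--(R3), with a union bound over \(O(n)\) dyadic values of \(\Lambda\). For some \(c_1>0\), outside an event of exponentially small probability, \(a_1\ge e^{-c_1n/2}\) and
\[
 |Bx|\ge c_1\min\bigl(\sqrt n,\,n/\LCD(x)\bigr)\quad\text{for all unit \(x\) with }\LCD(x)\le e^{c_1n}.
\]
Call this event \(\Acal\). We claim that on it, for \(|\langle w,v\rangle|\le e^{c_1n/2}\),
\begin{equation}\label{eq:dichotomy}
 \max\bigl(\dist(w,\pi\Z^n)^2,\,|Bw|^2/n\bigr)\ge c\min(|w|^2,n).
\end{equation}
If \(|w|>e^{c_1n}\), then \(|Bw|\ge a_1n^{-1/2}(|w|-|\langle w,v\rangle|)\ge n\). Otherwise, either \(\dist(w,\pi\Z^n)\ge\min(\gamma|w|,\pi\mu\sqrt n)\), or \(\LCD(w/|w|)\le|w|/\pi\) and so \(|Bw|\ge c_1\min(\sqrt n\,|w|,n)\). This proves the claim.

For real \(x,y\),
\[
 |\cos(x+iy)|^2=\cosh^2y-\sin^2x\le\exp(2y^2-\sin^2x),
\]
since \(\cosh^2y\le1+2y^2\) for \(|y|\le1\) and \(\cosh^2y\le e^{y^2}\le e^{2y^2-1}\) for \(|y|\ge1\). Hence \(|\varphi(w+iw')|\le\exp(|w'|^2-2\pi^{-2}\dist(w,\pi\Z^n)^2)\). With \eqref{eq:dichotomy} this gives \eqref{eq:lattice} for small \(c_0\).
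\end{proof}

\begin{definition}\label{def:good}
The set \(\Gcal\) of \emph{good} blocks consists of the \(B\in\Acal\) that satisfy \(a_1\ge n^{-2}\) and the conclusions of Lemma~\ref{le:spec}.
\end{definition}
By \eqref{eq:RV}, \(\PP(B\notin\Gcal)=O(n^{-4})\). Every good block has \(a_1\le a_2\le a_k\lesssim1\).

\section{A Gaussian average at one scale}\label{sec:area}
Set \(t_0=n^{-3}\) and \(\tau=t_0/\sqrt n\). In any dimension, \(\phi_\tau\) denotes the density of \(N(0,\tau^2I)\).

\begin{proposition}\label{pr:area}
We have
\[
 \mathcal I_n:=\frac{\sqrt{2/\pi}}{t_0}\,\E e^{-S^2/(2t_0^2)}\le1-\frac1{2n}+O(n^{-3/2}).
\]
\end{proposition}

For \(x\in\sphere\), let \(M\) be the \(n\times(n-1)\) matrix of \(A\) restricted to \(x^\perp\), in an orthonormal basis. Then \(J_A(x)=\sqrt{\det(M^\top M)}\) is the Jacobian of \(A\) along the sphere at \(x\). We bound \(\mathcal I_n\) by the integral of \(\E[\phi_\tau(Ax)J_A(x)]\) over \(x\). This expectation splits into a volume and the \(n\)-th power of
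\[
 q(x)=\E\,\phi_\tau(\langle x,X\rangle).
\]

\subsection{From the singular value to a surface integral}
\begin{lemma}[He--Cheng]\label{le:area}
If \(s_1(A)\le t_0\) and \(s_2(A)>2t_0\), then
\[
 2(1-e^{-n/2})\,\phi_\tau(s_1(A))\le|\sphere|\int_{|Ax|\le3t_0}\phi_\tau(Ax)J_A(x)\,d\omega(x).
\]
\end{lemma}
\begin{proof}
We may assume \(A=\operatorname{diag}(s_1,\ldots,s_n)\). The map \(x\mapsto z=(s_2x_2,\ldots,s_nx_n)\) on the sphere is \(A\) followed by an orthogonal projection, so its Jacobian is at most \(J_A(x)\). Each \(z\) with \(|z|\le2t_0\) has two preimages \(x\). Both satisfy \(|Ax|\le3t_0\) and \(\phi_\tau(Ax)\ge\phi_\tau(s_1)\phi_\tau(z)\). By change of variables, the right side is at least \(2\phi_\tau(s_1)\,\PP(\sum_{j<n}g_j^2\le4n)\). Finally, \(\PP(\sum_{j<n}g_j^2>4n)\le e^{-n}(\E e^{g^2/4})^n\le e^{-n/2}\).
\end{proof}

\subsection{A determinant inequality}
Let \(\chi_n=\sqrt2\,\Gamma((n+1)/2)/\Gamma(n/2)\) be the mean length of a standard Gaussian vector in \(\R^n\). By Gram--Schmidt, a standard Gaussian \(n\times n\) matrix has mean absolute determinant \(\Delta_n=\chi_1\cdots\chi_n=2^{n/2}\Gamma((n+1)/2)/\sqrt\pi\). The next inequality is the one used in \cite[Lemma~A.1]{gong}.

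\begin{lemma}\label{le:det}
If \(Z_1,\ldots,Z_n\) are iid integrable vectors in \(\R^n\), then
\[
 \E|\det(Z_1,\ldots,Z_n)|\le(\E|Z_1|/\chi_n)^n\Delta_n .
\]
\end{lemma}
\begin{proof}
By Vitale's formula \cite{vitale}, the left side is \(n!\) times the volume of the convex set with support function \(x\mapsto\frac12\E|\langle x,Z_1\rangle|\). The mean width of this set is \(\E|Z_1|\int|x_1|\,d\omega\). Urysohn's inequality \cite{schneider} says that balls have the largest volume for a given mean width. So the left side is at most \((\E|Z_1|)^n\) times a number depending only on \(n\), with equality when the set is a ball. The Gaussian case is such a case, and it identifies the number.
\end{proof}

\subsection{The average over directions}
Let \(\Vcal\) be the deterministic set of \(x\in\sphere\) such that
\begin{equation}\label{eq:V}
 \|x\|_\infty\le C_1n^{-1/2}\log n,\qquad
 |\varphi(\xi x)|\le e^{-c_0\min(\xi^2,n)+\tau^2\xi^2/4}\quad\text{for all }\xi\in\R .
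\end{equation}

\begin{lemma}\label{le:angle}
We have \(\displaystyle\int_{\Vcal}\bigl(\sqrt{2\pi}\,q(x)\bigr)^n\,d\omega\le\exp\Bigl(-\frac34+\frac1{4n}+O(n^{-3/2})\Bigr)\).
\end{lemma}
\begin{proof}
\step{One direction} Put \(m_p=\sum_jx_j^p\). On \(\Vcal\) we have \(m_4\lesssim n^{-1}\) and \(m_6\lesssim n^{-2}\). In the inversion formula \(2\pi q(x)=\int e^{-\tau^2\xi^2/2}\varphi(\xi x)\,d\xi\), the range \(|\xi|>k\) contributes \(O(n^{-3})\) by \eqref{eq:V}. For \(|\xi|\le k\) we have \(|\xi x_j|<1\), and the Taylor series of \(\log\cos\) has no positive coefficient. So
\[
 0<\varphi(\xi x)\le e^{-\xi^2/2-z}\le e^{-\xi^2/2}(1-z+z^2/2),\qquad z=\frac{m_4\xi^4}{12}+\frac{m_6\xi^6}{45}.
\]
Integrating the positive function on the right over \(\R\) gives \(\sqrt{2\pi}\,q\le1-m_4/4-m_6/3+35m_4^2/96+\Ot(n^{-3})\). After taking logarithms,
\[
 \bigl(\sqrt{2\pi}\,q\bigr)^n\le e^{-3/4+Y+\Ot(n^{-2})},\qquad Y=\frac34-\frac n4m_4-\frac n3(m_6-m_4^2).
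\]

\step{Integration} On the whole sphere \(m_4^2\le m_6\) by Cauchy--Schwarz. Thus \(Y\le3/4\), and so \(e^Y\le1+Y+Y^2/2+|Y|^3\). Under \(\omega\), the moment \(\E x_1^{2a}x_2^{2b}\) equals \((2a-1)!!\,(2b-1)!!\) divided by \(n(n+2)\cdots(n+2a+2b-2)\). This gives \(\|m_6\|_3=O(n^{-2})\) and
\[
 \E m_4=\frac3{n+2},\qquad \E m_6=\frac{15}{(n+2)(n+4)},\qquad
 \operatorname{Var}m_4=\frac{24(n-1)}{(n+2)^2(n+4)(n+6)}.
\]
Hence \(\E Y=-1/(2n)+O(n^{-2})\), and \(Y\) is within \(O(1/n)\) of \(-\frac n4(m_4-\E m_4)\) in \(L^3(\omega)\).

A polynomial \(f\) of degree four satisfies \(\|f\|_3\le4\|f\|_2\) under Gaussian measure \cite[Theorem~5.10]{janson}. For homogeneous \(f\) the same holds under \(\omega\), because the length and direction of a Gaussian vector are independent. Apply this to \(f=m_4-(\E m_4)|x|^4\). We obtain \(\E|Y|^3=O(n^{-3/2})\) and \(\E Y^2=3/(2n)+O(n^{-3/2})\). Therefore \(\E e^Y\le1+1/(4n)+O(n^{-3/2})\).
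\end{proof}

\subsection{Proof of Proposition~\ref{pr:area}}
\step{Pass to the sphere} We have \(\mathcal I_n=2n^{-1/2}\E\phi_\tau(s_1(A))\), and the variable being averaged is at most \(1/t_0=n^3\). Discard the events that \(B\notin\Acal\), that Lemma~\ref{le:deloc} fails, or that \(s_2(A)\le2t_0\). Since \(s_2(A)\ge a_1/\sqrt n\), their probability is \(O(n^{-5})\) by \eqref{eq:RV}, so they cost \(O(n^{-2})\). The event \(s_1(A)>t_0\) costs at most \(n^3e^{-n/2}\).

On what remains, every unit \(x\) with \(|Ax|\le3t_0\) lies in \(\Vcal\). Indeed \(|B(\xi x)|^2/(40n)\le\tau^2\xi^2/4\), so the second condition in \eqref{eq:V} follows from \eqref{eq:lattice} for \(|\xi|\le e^{c_0n}\), and it is trivial for larger \(|\xi|\). Lemma~\ref{le:area} gives
\[
 (1-e^{-n/2})\,\mathcal I_n\le\frac{|\sphere|}{\sqrt n}\int_{\Vcal}\E[\phi_\tau(Ax)J_A(x)]\,d\omega(x)+O(n^{-2}).
\]

\step{Bound the integrand} Fix \(x\). The weight \(\phi_\tau(Ax)\) is a product of one factor for each row, so \(\E[\phi_\tau(Ax)J_A(x)]=q(x)^n\,\E'J_A(x)\), where under \(\E'\) the rows are iid with a tilted law on \(\{-1,1\}^n\). Append an independent standard Gaussian column to \(M\). Given \(M\), the absolute determinant of the enlarged matrix has mean \(\sqrt{2/\pi}\,J_A(x)\). Its rows are iid, and row \(j\) has length at most \((n+g_j^2)^{1/2}\). By Lemma~\ref{le:det},
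\[
 \E'J_A(x)\le\sqrt{\pi/2}\,\bigl(\E\sqrt{n+g^2}/\chi_n\bigr)^n\Delta_n .
\]

\step{Multiply the three factors} Since \(|\sphere|\sqrt{\pi/2}\,(2\pi)^{-n/2}\Delta_n=\chi_n\), we arrive at
\[
 (1-e^{-n/2})\,\mathcal I_n\le\Bigl(\frac{\sqrt n}{\chi_n}\Bigr)^{n-1}\Bigl(\E\sqrt{1+g^2/n}\Bigr)^n\int_{\Vcal}\bigl(\sqrt{2\pi}\,q\bigr)^n\,d\omega+O(n^{-2}).
\]
Stirling's series gives \(\log(\sqrt n/\chi_n)=1/(4n)+O(n^{-3})\), and Taylor's formula gives \(\E\sqrt{1+g^2/n}=1+1/(2n)-3/(8n^2)+O(n^{-3})\). With Lemma~\ref{le:angle}, the logarithms of the three factors sum to at most
\[
 \Bigl(\frac14-\frac1{4n}\Bigr)+\Bigl(\frac12-\frac1{2n}\Bigr)+\Bigl(-\frac34+\frac1{4n}\Bigr)+O(n^{-3/2})=-\frac1{2n}+O(n^{-3/2}).
\]
This proves the proposition.\qed

\section{An expansion at all small scales}\label{sec:exp}
\begin{proposition}\label{pr:exp}
There are real numbers \(\kappa_n,\lambda_n=\Ot(1)\) such that
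\[
 F_n(t)/t=\kappa_n-\lambda_nt^2+\Ot(n^{-6/5}+t^{9/4})\qquad(e^{-c_0n/4}\le t\le1).
\]
\end{proposition}

\begin{corollary}\label{co:slope}
We have \(\kappa_n\le1-1/(2n)+\Ot(n^{-6/5})\).
\end{corollary}
\begin{proof}
By Tonelli's theorem,
\[
 \mathcal I_n=\int_0^\infty\frac{F_n(t_0x)}{t_0x}\,\sqrt{2/\pi}\,x^2e^{-x^2/2}\,dx .
\]
The density \(\sqrt{2/\pi}\,x^2e^{-x^2/2}\) has mass \(1-O(n^{-3})\) on \([1/n,n]\), where the ratio equals \(\kappa_n+\Ot(n^{-6/5})\). Elsewhere the ratio is nonnegative. Now apply Proposition~\ref{pr:area}.
\end{proof}

\subsection{Gaussian weights}
Fix \(B\in\Acal\) and numbers \(0<h_j\le2a_j^{-2}\). Put
\[
 Q=\frac1n+\sum_jh_jy_j^2,\qquad \Psi(\xi,\alpha)=\E_Xe^{i\xi\ell-\alpha Q},\qquad D(\alpha)=\prod_j(1+4c_0\alpha h_j)^{-1/2}.
\]
In the applications \(Q=W_s^2\), with \(s\) imaginary or \(0\le s\le a_1/2\).

\begin{lemma}\label{le:gauss}
Let \(\alpha,r\ge0\), \(t>0\), \(z\in\R\) and \(|\xi|\le e^{c_0n}\), and set \(H=\min(\sqrt n,(h_1h_2)^{-1/4})\). Then
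\begin{enumerate}[label=\textup{(\alph*)}]
\item \(|\Psi(\xi,\alpha)|\le e^{-\alpha/(2n)}\bigl(e^{-c_0\xi^2}D(\alpha)+e^{-c_0n}\bigr)\);
\item \(\E_X[e^{-\alpha Q}\one{|\ell-z|\le r}]\le Ce^{-\alpha/(2n)}\bigl(rD(\alpha)+e^{-c_0n}\bigr)\);
\item \(\E_XQ^{-1/2}\le C(H+ne^{-c_0n})\) and \(\E_X[t^2/(\ell^2+t^2Q)]\le C(tH+ne^{-c_0n})\).
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For \(\alpha\ge n^2\) use \(|\Psi|\le e^{-\alpha/n}\). Otherwise write
\[
 \Psi(\xi,\alpha)=e^{-\alpha/n}\,\E\varphi(w),\qquad w=\xi v+\sum_j\sqrt{2\alpha h_j}\,g_ju_j .
\]
Here \(|Bw|^2/(40n)\le\beta\sum_jg_j^2\) with \(\beta=\alpha/(10n^2)\le1/10\). By \eqref{eq:lattice},
\[
 \E|\varphi(w)|\le\E\bigl[(e^{-c_0|w|^2}+e^{-c_0n})e^{\beta\sum g_j^2}\bigr]
 \le(1-2\beta)^{-n/2}\bigl(e^{-c_0\xi^2}D(\alpha)+e^{-c_0n}\bigr),
\]
and \((1-2\beta)^{-n/2}\le e^{2\beta n}\le e^{\alpha/(2n)}\).

(b) By monotonicity we may assume \(r\ge e^{-c_0n}\). The Fej\'er kernel gives the bound \(\one{|x|\le r}\le2r\int_{-1/r}^{1/r}(1-r|\xi|)e^{i\xi x}\,d\xi\). Put \(x=\ell-z\) and apply (a).

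(c) Keeping two factors of \(D\) and using Cauchy--Schwarz, or keeping none, we get
\[
 \int_0^\infty\alpha^{-1/2}e^{-\alpha/(2n)}D(\alpha)\,d\alpha\le CH .
\]
The first bound follows from \(Q^{-1/2}=\int_0^\infty(\pi\alpha)^{-1/2}e^{-\alpha Q}\,d\alpha\) and (a) with \(\xi=0\). For the second, write \(t^2/(\ell^2+t^2Q)=\int_0^\infty e^{-\alpha Q}e^{-\alpha\ell^2/t^2}\,d\alpha\). The function \(e^{-\alpha\ell^2/t^2}\) is an average of indicators \(\one{|\ell|\le r}\) in which \(r\) has mean at most \(t/\sqrt\alpha\). Apply (b).
\end{proof}

\subsection{The oscillating weight}
Define
\[
 \psi(\xi,s)=\E_X\Bigl[e^{i\xi\ell}\,\frac{\cos(\xi sW_s)}{W_s}\Bigr].
\]

\begin{lemma}\label{le:decay}
Let \(B\in\Gcal\), \(0\le s\le\min(2,a_1/2)\), \(k\le|\xi|\le e^{c_0n}\) and \(|\xi|s\le2n^{7/5}\). Then
\[
 |\psi(\xi,s)|\le e^{-(c_0/2)\min(\xi^2,n)} .
\]
\end{lemma}
\begin{proof}
Put \(Q=W_s^2\), \(b=\xi s\), \(m=\min(\xi^2,n)\) and \(R=\min(\xi^2,n^{19/10})\). The hypotheses give
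\begin{equation}\label{eq:budget}
 b^2/(4R)\le\sqrt R,\qquad R/n\le\sqrt R,\qquad \sqrt R+\log^3n=o(m).
\end{equation}

\step{1. Choose a contour} Hankel's formula \cite[\S12.22]{ww} states that \(Q^{z-1}/\Gamma(z)=(2\pi i)^{-1}\int e^{pQ}p^{-z}\,dp\). The contour comes from \(-\infty\) below the negative axis, passes to the right of the origin, and returns above the axis. Take \(z=j+1/2\), multiply by \(\sqrt\pi(-b^2/4)^j/j!\), and sum over \(j\ge0\). This gives
\[
 \frac{\cos(b\sqrt Q)}{\sqrt Q}=\frac1{2i\sqrt\pi}\int e^{pQ-b^2/(4p)}\,p^{-1/2}\,dp .
\]
Outside the open disc with diameter \([-R,0]\) we have \(\operatorname{Re}(-1/p)\le1/R\). Let the contour follow both sides of \((-\infty,-R]\) and the boundary of this disc, avoiding the origin by a small arc outside the disc. The integrand is \(O(|p|^{-1/2})\) on the arc, so we may shrink the arc to a point. With \(\alpha=-p\), we obtain
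\begin{equation}\label{eq:contour}
 |\psi(\xi,s)|\le e^{b^2/(4R)}\int_{\mathcal C\cup[R,\infty)}|\Psi(\xi,\alpha)|\,|\alpha|^{-1/2}\,|d\alpha|,
 \qquad\mathcal C=\{\operatorname{Re}(1/\alpha)=1/R\}.
\end{equation}
By Lemma~\ref{le:gauss}(a), the integral over the ray is at most \(C\sqrt n\,e^{-c_0m}\).

\step{2. Linearize on the circle} Fix \(\alpha\in\mathcal C\), so that \(\operatorname{Re}\alpha>0\) and \(|\alpha|\le R\). For each \(j\) we find \(\zeta_j\in\mathbb C\) and a function \(\eta_j\) such that
\[
 e^{-\alpha h_jy^2}=\E\bigl[\eta_j(g)e^{i\zeta_jgy}\bigr]\quad(y\in\R),\qquad
 |\zeta_j|^2\le2Rh_j,\quad(\operatorname{Im}\zeta_j)^2\le\tfrac18,\quad|\eta_j|^2\le1+16Rh_j .
\]
If \(|\alpha|h_j\le1/16\), take \(\zeta_j=\sqrt{2\alpha h_j}\) and \(\eta_j=1\). Otherwise start from
\[
 e^{-\alpha h_jy^2}=(4\pi\alpha h_j)^{-1/2}\int_\R e^{i\nu y-\nu^2/(4\alpha h_j)}\,d\nu .
\]
Since \(\alpha\in\mathcal C\), the integrand has modulus \(e^{-\nu^2/(4Rh_j)}\). Substituting \(\nu=\zeta_jg\) with \(\zeta_j=\sqrt{2Rh_j}\) gives the required form, with \(|\eta_j|^2=R/|\alpha|\le16Rh_j\).

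\step{3. Apply the arithmetic bound} We now have
\[
 \Psi(\xi,\alpha)=e^{-\alpha/n}\,\E\Bigl[\varphi\Bigl(\xi v+\sum_j\zeta_jg_ju_j\Bigr)\prod_j\eta_j(g_j)\Bigr].
\]
The real part of the argument of \(\varphi\) has length at least \(|\xi|\). So \eqref{eq:lattice} bounds \(|\varphi|\) by \(\exp(-c_0m+\sum_j\beta_jg_j^2)\), where \(\beta_j=(\operatorname{Im}\zeta_j)^2+R/(10n^2)\le1/4\). For such \(\beta_j\),
\[
 \E e^{\beta_jg^2}=(1-2\beta_j)^{-1/2}\le(1+4\beta_j)^{1/2}\le(1+8Rh_j)^{1/2}e^{R/n^2}.
\]
Hence \(|\Psi(\xi,\alpha)|\le e^{-c_0m+R/n}\prod_j(1+16Rh_j)\). As \(B\) is good, each factor with \(j<k\) is at most \(n^7\). The logarithms of the others sum to at most \(\int_0^\infty\log(1+CR/x^2)\,dx\le C\sqrt R\). Since \(\int_{\mathcal C}|\alpha|^{-1/2}|d\alpha|\le C\sqrt R\), the bounds \eqref{eq:contour} and \eqref{eq:budget} give
\[
 |\psi(\xi,s)|\le\exp\bigl(-c_0m+C\sqrt R+C\log^3n\bigr)\le e^{-c_0m/2}.\qedhere
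\]
\end{proof}

\subsection{Proof of Proposition~\ref{pr:exp}}
Fix \(t\in[e^{-c_0n/4},1]\) and put \(\varepsilon=n^{-6/5}\). Errors of size \(Cne^{-c_0n}\) are smaller than \(\varepsilon t\). For each \(B\in\Gcal\) we will find \(\kappa_B\lesssim a_1^{1/2}\) and \(\lambda_B\lesssim a_1^{-3/2}\), independent of \(t\), such that
\begin{equation}\label{eq:block}
 \E_X[U\one{S\le t}]=\kappa_Bt-\lambda_Bt^3+\Ot\bigl(\varepsilon t+t^{13/4}a_1^{-7/4}\bigr).
\end{equation}

\step{1. Define the coefficients} Let \(T=W_0^{-2}\sum_jy_j^2a_j^{-4}\le a_1^{-2}\). For \(0\le s\le a_1/2\) we have \(W_s^2=W_0^2(1+s^2T+O(s^4a_1^{-4}))\), and so
\[
 \frac{\cos(\xi sW_s)}{W_s}=\frac1{W_0}-\frac{s^2}2\Bigl(\frac T{W_0}+\xi^2W_0\Bigr)
 +O\Bigl(s^4\Bigl(\frac1{a_1^4W_0}+\frac{\xi^2W_0}{a_1^2}+\xi^4W_0^3\Bigr)\Bigr).
\]
Lemma~\ref{le:gauss}(c) gives \(\E_XW_0^{-1}\lesssim a_1^{1/2}\). Since \(\E_Xy_j^4\le3\), we also have \((\E_XW_0^4)^{1/2}\le1/n+2\sum_ja_j^{-2}\lesssim a_1^{-2}\). Therefore the real numbers
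\[
 \kappa_B=\frac1\pi\int_{-k}^k\E_X\frac{e^{i\xi\ell}}{W_0}\,d\xi,\qquad
 \lambda_B=\frac1{6\pi}\int_{-k}^k\E_X\Bigl[e^{i\xi\ell}\Bigl(\frac T{W_0}+\xi^2W_0\Bigr)\Bigr]d\xi
\]
have the stated sizes, and
\begin{equation}\label{eq:taylor}
 \frac1\pi\int_{-k}^k\psi(\xi,s)\,d\xi=\kappa_B-3\lambda_Bs^2+\Ot(s^4a_1^{-7/2})\qquad(0\le s\le a_1/2).
\end{equation}

\step{2. Smooth the normal coordinate} In this step and the next assume \(a_1\ge4t\). Let \(N\) be independent of \(A\), with a Schwartz density whose characteristic function \(\varrho\) vanishes outside \([-1,1]\). Such a density is a multiple of the squared modulus of the Fourier transform of a smooth bump on \([-1/2,1/2]\). Put \(\sigma=tn^{-7/5}\) and \(L=\ell+\sigma N\), and let \(\E_X\) average over \(N\) as well.

On the event \(\mathcal E=\{|N|\le n^{1/10},\ W_0\ge n^{-1/10}\}\) we have \(|L-\ell|\le\varepsilon tW_0\). By \eqref{eq:jac}, if one of \(|\ell|,|L|\) equals \(sW_s\) with \(s\le t\), then the other equals \(s'W_{s'}\) with \(|s'-s|\le\varepsilon t\). Moreover \(0\le(\log V_s^2)'\le1/t\) on \([0,2t]\). Thus, on \(\mathcal E\),
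\begin{equation}\label{eq:sandwich}
 e^{-\varepsilon}\Phi_{t-\varepsilon t}(L)\le\Phi_t(\ell)\le e^\varepsilon\Phi_{t+\varepsilon t}(L).
\end{equation}
To handle the complement, note that \(W_t\le n^3\) because \(a_1\ge n^{-2}\). Hence
\[
 \Phi_t(l)\le n\one{|l|\le n^3t},\qquad \mathbf 1_{\mathcal E^c}\le\one{|N|>n^{1/10}}+e^{1-n^{1/5}W_0^2}.
\]
Condition on \(N\) and apply Lemma~\ref{le:gauss}(b) with \(Q=W_0^2\), \(z\in\{0,-\sigma N\}\) and \(\alpha\in\{0,n^{1/5}\}\). This gives
\[
 \E_X[(\Phi_t(\ell)+\Phi_t(L))\mathbf 1_{\mathcal E^c}]\le Cn^4t\bigl(\PP(|N|>n^{1/10})+D(n^{1/5})\bigr)+Cne^{-c_0n}\le C\varepsilon t,
\]
since \(N\) has all moments and \(D(n^{1/5})\le(1+cn^{1/5}/k^2)^{-k/2}\le2^{-k}\). So \eqref{eq:sandwich} holds in expectation, up to an additive \(O(\varepsilon t)\).

\step{3. Invert the Fourier transform} Let \(0\le r\le2t\). Given \(X\), the density of \(L\) at \(l\) is \((2\pi)^{-1}\int e^{i\xi(\ell-l)}\varrho(\sigma\xi)\,d\xi\). Integrate \(\Phi_r(l)\) against it and substitute \(l=\pm sW_s\). By \eqref{eq:jac}, \(V_s^{-2}\,|dl|=ds/W_s\). Averaging over \(X\) gives
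\begin{equation}\label{eq:fourier}
 \E_X\Phi_r(L)=\frac1\pi\int_0^r\int_{|\xi|\le1/\sigma}\varrho(\sigma\xi)\,\psi(\xi,s)\,d\xi\,ds .
\end{equation}
Here \(|\xi|s\le2n^{7/5}\) and \(1/\sigma\le n^{7/5}e^{c_0n/4}\). By Lemma~\ref{le:decay}, the range \(|\xi|\ge k\) contributes at most \(\int_{|\xi|\ge k}e^{-c_0\xi^2/2}\,d\xi+2\sigma^{-1}e^{-c_0n/2}\le\varepsilon\) to the inner integral. For \(|\xi|\le k\) we have \(\varrho(\sigma\xi)=1+\Ot(\varepsilon)\) and \(|\psi|\le\E_XW_0^{-1}\lesssim1\). So \eqref{eq:taylor} yields
\[
 \E_X\Phi_r(L)=\kappa_Br-\lambda_Br^3+\Ot(\varepsilon t+t^5a_1^{-7/2}).
\]
Take \(r=t\pm\varepsilon t\). Since \(t\le a_1\), we have \(|\kappa_B|+t^2|\lambda_B|\lesssim1\) and \(t^5a_1^{-7/2}\le t^{13/4}a_1^{-7/4}\). Step~2 and Lemma~\ref{le:schur}(a) now give \eqref{eq:block} for \(a_1\ge4t\).

\step{4. Treat the other blocks} For every \(B\in\Acal\), Lemmas~\ref{le:schur}(b) and \ref{le:gauss}(c) with \(h_j=(a_j^2+t^2)^{-1}\) give
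\begin{equation}\label{eq:crude}
 \E_X[U\one{S\le t}]\le Ct\min\bigl(\sqrt n,\sqrt{(a_1+t)(a_2+t)}\bigr)+Cne^{-c_0n}.
\end{equation}
If \(B\in\Gcal\) and \(a_1<4t\), the first term on the right is \(\Ot(t^{3/2})\). Also \(\kappa_Bt\lesssim t^{3/2}\) and \(\lambda_Bt^3\lesssim t^3a_1^{-3/2}\). Both \(t^{3/2}\) and \(t^3a_1^{-3/2}\) are \(O(t^{13/4}a_1^{-7/4})\) in this range, so \eqref{eq:block} holds for all good blocks.

\step{5. Average over the block} By \eqref{eq:crude}, blocks in \(\Acal\setminus\Gcal\) contribute \(O(t\sqrt n\cdot n^{-4})\) to \(F_n(t)=\E[U\one{S\le t}]\). Blocks outside \(\Acal\) contribute at most \(ne^{-c_0n}\). By \eqref{eq:RV},
\[
 \E[a_1^{-7/4}\one{B\in\Gcal}]\le1+C\int_{n^{-2}}^1x^{-11/4}(x^2+e^{-cn})\,dx\le C .
\]
Set \(\kappa_n=\E[\kappa_B\one{B\in\Gcal}]\) and \(\lambda_n=\E[\lambda_B\one{B\in\Gcal}]\). Both are \(\Ot(1)\), and averaging \eqref{eq:block} proves the proposition.\qed

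\section{Proof of the theorems}\label{sec:finish}
\subsection{The cubic coefficient}\label{sec:cubic}
For sign matrices, \cite[Theorem~1.3]{tv} states that there is an absolute \(c_{\rm TV}>0\) such that, uniformly in \(t>0\),
\begin{equation}\label{eq:TV}
 F_n(t)=F_\infty(t)+O(n^{-c_{\rm TV}}),\qquad F_\infty(t)=1-e^{-t-t^2/2}=t-\frac{t^3}3+O(t^4).
\end{equation}
Put \(\theta=\min(c_{\rm TV}/4,1/2)\) and \(t_1=n^{-\theta}\). Then \(n^{-c_{\rm TV}}\le t_1^4\) and \(n^{-6/5}\le t_1^{9/4}\). Comparing \eqref{eq:TV} with Proposition~\ref{pr:exp}, we find
\[
 \kappa_n-\lambda_nt^2=1-t^2/3+\Ot(t_1^{9/4})\qquad\text{for }t=t_1\text{ and }t=t_1/2 .
\]
Subtracting these two relations gives \(\lambda_n=1/3+\Ot(t_1^{1/4})=1/3+o(1)\).

\subsection{Proof of Theorem~\ref{th:sharper}}
For \(e^{-c_0n/4}\le t\le t_1\), the error \(\Ot(t^{9/4})\) in Proposition~\ref{pr:exp} is \(o(t^2)\), uniformly. With Corollary~\ref{co:slope} and the value of \(\lambda_n\), we get
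\[
 F_n(t)/t\le1-\frac1{2n}-\Bigl(\frac13-o(1)\Bigr)t^2+\Ot(n^{-6/5}).
\]
This implies the theorem with \(c=c_0/4\).\qed

\subsection{Proof of Theorem~\ref{th:main}}
\step{Large \(n\)} Theorem~\ref{th:sharper} gives \(F_n(t)\le t\) on \([e^{-c_0n/4},t_1]\). Below this interval, \(F_n(t)\le e^{-c_0n/4}\) because \(F_n\) is nondecreasing. Next, \(F_\infty'(t)=(1+t)e^{-t-t^2/2}<1\) for \(t>0\), so \((t-F_\infty(t))/t^3\) extends to a positive continuous function on \([0,1]\). For \(t_1\le t\le1\), \eqref{eq:TV} therefore gives \(F_n(t)\le t-ct_1^3+Ct_1^4\le t\). The case \(t\ge1\) is trivial.

\step{Bounded \(n\)} The matrix with \(1\) on and above the diagonal and \(-1\) below it is invertible, so \(F_n(0)<1\) for every \(n\). Since \(S\) takes finitely many values, \(F_n\) is constant on some interval \([0,\delta_n)\) with \(\delta_n>0\). Hence \(\sup_{t\ge0}(F_n(t)-t)\le\max(F_n(0),1-\delta_n)<1\). Only finitely many \(n\) remain, and for each of them this supremum is at most \(e^{-cn}\) once \(c\le c_0/4\) is small enough.\qed

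\end{document}
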